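# Ion storage at the electrodes and memory effects in the ion conductor Rb₂Ti₂O₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pinched, non-transverse I-V loops of Rb₂Ti₂O₅ have been attributed to the migration of one ionic species between blocking electrodes. That model reproduced them only at an unphysical reduced frequency, and only after its dominant, capacitive current was discarded. We prove that no choice of parameters removes this difficulty. At every amplitude, frequency and temperature, the loop of the total current under a triangular drive is nowhere more than ten times as wide as it is at zero voltage. We then add one parameter, a reversible store of ions at each electrode, and reduce the full Nernst-Planck-Poisson equations to a single ordinary differential equation with an explicit error bound. The total current now describes a pinched, non-transverse loop with volatile memory, at the experimental frequencies and for an ordinary permittivity. With the reported conductivity and polarization, the lobe area peaks near 6 mHz. The observed value is about 10 mHz.

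## I. Introduction

The resistance of a memristive system depends on its electrical history [1]. Its usual signature is an I-V loop that is pinched at the origin and collapses onto a line at high frequency [2]. In ion conductors the same ions both carry and store charge, and stored charge tends to open the loop at zero voltage. A model of such a material must therefore explain the pinching as well as the hysteresis.

Rb₂Ti₂O₅ (RTO) is a superionic conductor with a colossal polarization [3]. Federicci, Holé, Démery and Leridon [4] found that it displays pinched loops whose branches do not cross. They modeled it by one mobile species in a fixed background between blocking electrodes, and the computed ionic current resembled the data. However, the omitted capacitive current was much larger than the ionic one. The reduced frequency also had to lie between 10 and 300, whereas its experimental value is at most about $5\times10^{-10}\epsilon_r$. The other parameter values they tried failed, and they left open which mechanism is missing.

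In this article we first show that the blocking model fails for all values of its parameters. We then show that storage of ions at the electrodes is sufficient to remove both discrepancies. All the results are analytical, and no new measurement or simulation is reported.

## II. Reported measurements and earlier models

### A. Memristive behavior

In Ref. [4], a crystal of length $L=1$ mm was driven by a 10 V triangular voltage between 1 and 500 mHz. At low frequency the current drops during each half period. The lobe area is largest near 10 mHz. At 500 mHz the response is ohmic, with conductivity $\sigma\simeq10^{-4}$ S cm⁻¹. No capacitive offset is visible, and the memory fades slowly at zero voltage. The polarization of RTO is of order 0.1 C cm⁻² [3].

### B. Proposed origins of the memory effects

De Sousa Coutinho *et al.* [5] looked for the missing mechanism with pressure-wave measurements. They found a negative space charge at the anode and no field near the cathode. They proposed a "virtual cathode" combined with electrostatic storage at the anode, but did not derive I-V curves. Later work pointed to proton and hydroxide conduction with a change of titanium valence [6], and most recently to proton conduction along water chains [7].

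On the theoretical side, space-charge layers in single-ion conductors are well studied [8,9]. The large-voltage response of blocking cells has been treated by matched asymptotics and numerical integration [10,11], including the voltammetry of solid electrolytes [12].

The ingredient that we add is also classical. It is a chemical capacitance [13], and circuit descriptions of a finite surface store behind an ohmic drop are known in voltammetry [14]. Reference [4] itself mentions adsorption and intercalation, as a possible route to non-volatile devices. To our knowledge, two things are new here: an obstruction to pinching valid for all parameters, and a derivation of the pinched loop from the transport equations with pointwise error bounds.

## III. Electromigration model with ion storage

### A. Model

Ions of charge $q$, mobility $\mu$ and density $n(x,t)$ move in a neutralizing background of density $\bar n$, at temperature $\theta$:

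$$
\epsilon\,\partial_xE=q(n-\bar n),\qquad \partial_tn=-\partial_xj,\qquad j=\mu\Big(nE-\frac{k_B\theta}{q}\partial_xn\Big). \tag{1}
$$

We take $q>0$. Negative carriers follow by reversing the signs of the field and the current. The voltage is $V=\int_0^LE\,dx$. The measured current density is $J=\epsilon\,\partial_tE+qj$, which does not depend on $x$.

Each electrode carries a thin layer that holds $\lambda n$ ions per unit area, where $n$ is the density at the contact. These ions are neutralized by electrons from the metal, so the layer is at the potential of the electrode. Conservation of the ions gives

$$
\lambda\,\partial_tn(0,t)=-j(0,t),\qquad \lambda\,\partial_tn(L,t)=j(L,t). \tag{2}
$$

At rest each layer holds the ionic charge $Q_s=q\bar n\lambda$ per unit area. The model of Ref. [4] is the case $\lambda=0$.

### B. Dimensionless equations

As in Ref. [4], we measure lengths in units of $L$, densities in $\bar n$, and times in $\epsilon/\sigma$, with $\sigma=\mu q\bar n$. Voltages are in units of $q\bar nL^2/\epsilon$ and charges per unit area in $q\bar nL$. Ohm's law then reads $J=V$. For a physical amplitude $\mathcal V_0$, the parameters are

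$$
V_0=\frac{\epsilon\mathcal V_0}{q\bar nL^2},\qquad T=\frac{\epsilon k_B\theta}{q^2\bar nL^2},\qquad \ell=\frac{\lambda}{L}.
$$

A triangular drive has period $4\tau$ and slope $\pm v$, where $v=V_0/\tau$. The capacitive current is then $\pm v$.

Starting from rest ($n=1$, $E=0$), let $D(x,t)=\int_0^tj\,dt'$ be the ionic charge that has crossed the plane $x$. Let $Q=\int_0^tJ\,dt'$, and let $P=\int_0^1D\,dx$ be the ionic polarization. Then $n=1-\partial_xD$ and $E=Q-D$, and the model becomes

$$
\begin{gathered}
\partial_tD=(Q-D)(1-\partial_xD)+T\partial_x^2D,\qquad Q=V+P,\\
D(0)=\ell\,\partial_xD(0),\qquad D(1)=-\ell\,\partial_xD(1).
\end{gathered}\tag{3}
$$

The flux can be written $j=E+\partial_x\Pi$, with $\Pi=E^2/2-Tn$. Integration over the sample gives the exact relation

$$
J=\dot V+\dot P=\dot V+V-W,\qquad W=\Pi_0-\Pi_1 . \tag{4}
$$

The subscripts 0 and 1 on $n$, $E$ and $\Pi$ denote values at the two contacts.

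The reflection $D(x)\to-D(1-x)$ maps solutions to solutions and reverses $V$, $Q$ and $W$. The density obeys

$$
\partial_tn=n(1-n)-E\,\partial_xn+T\partial_x^2n, \tag{5}
$$

and stays positive by the maximum principle. We write $z_+=\max(z,0)$.

### C. Comparison principle and stored charge

Let $\bar D$ satisfy the boundary conditions of Eq. (3) and

$$
\partial_t\bar D\ge(\bar Q-\bar D)(1-\partial_x\bar D)+T\partial_x^2\bar D, \tag{6}
$$

with either $\bar Q\ge Q$ or $\bar Q-\int\bar D\,dx\ge V$. Then $D\le\bar D$, provided that this holds initially or that both functions have a common period.

Indeed, suppose that $Z=D-\bar D$ has a positive maximum. The boundary conditions exclude $x=0$ and $x=1$. At an interior maximum, $0\le\partial_tZ\le n(Q-\bar Q-Z)$. The right-hand side is negative, since either $Q-\bar Q\le0$ or $Q-\bar Q\le\int Z\,dx<Z$. This is a contradiction.

A similar argument bounds the polarization for any drive with $|V|\le V_0$. Positivity of $n$ gives $D\le\ell+x$. If the maximum $D_m$ of $D$ up to some time exceeds $\ell$, it is attained in the interior, where Eq. (3) gives $Q\ge D_m$. At that instant $E\ge(D_m-\ell-x)_+$, so that $V_0\ge(D_m-\ell)^2/2$. Together with the reflection, this gives

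$$
|D|,\ |P|\le\ell+d,\qquad d=\sqrt{2V_0}. \tag{7}
$$

Equation (3) is thus linear in $\partial_xD$ with bounded coefficients, and standard parabolic theory gives a global solution [15].

The solution lies between the two equilibria reached under the constant voltages $\pm V_0$. Under a periodic drive, the period map applied to these equilibria generates two monotone sequences, which converge to periodic solutions [16]. The comparison principle shows that the two limits coincide. Hence there is a unique periodic regime, and the system converges to it. For the triangular drive, uniqueness and reflection imply that $Q$, $J$ and $W$ change sign after half a period.

## IV. Blocking electrodes

### A. Opening of the loop

In this section $\ell=0$, so that $E_0=E_1=Q$ and $W=T(n_1-n_0)$. Let $\Delta J(V)$ be the current on the rising ramp minus the current on the falling ramp, in the periodic regime. The measured loops have $\Delta J>0$ in both lobes, and $\Delta J(0)\simeq0$.

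**Result 1.** *For blocking electrodes, a triangular drive, and all positive $V_0$, $T$ and $\tau$, one has $\Delta J(0)\ge2v$ and*

$$
\max_V\Delta J(V)\ \le\ \tfrac52\,\Delta J(0)+15\,v\ \le\ 10\,\Delta J(0). \tag{8}
$$

When the capacitive current $v$ is negligible, as in the experiment, the opening at the origin is therefore at least 40% of the largest opening. We do not claim that the constants are optimal. The derivation encloses $D$ between moving equilibrium profiles, which we describe first.

### B. Equilibrium states

Let $D_a(x)$ be the Poisson-Boltzmann equilibrium with electrode charge $Q=a$. Let $n_a$ be its density and $U(a)=a-\int D_a\,dx$ its voltage.

Both $h=\partial_aD_a$ and $n_a$ solve the linear equation $Th''-Eh'+n_a(1-h)=0$. At the contacts $h$ vanishes and $n_a$ is positive. The maximum principle gives $0\le h\le n_a$ and $h<1$. Thus $U$ is odd and strictly increasing. We also need the following property:

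$$
\text{for }a>0,\quad U(a)\text{ is convex and }U(a)/a^2\text{ is nonincreasing.} \tag{9}
$$

To prove it, set $y=\ln n_a$. Then $Ty'=E$ and $TE''=n_aE$, so $E$ is positive and strictly convex. If $E_m$ is its minimum,

$$
E^2/2=E_m^2/2+T(\mathrm e^y-1-y).
$$

Each value $\mathcal E\in(E_m,a]$ of the field is taken at two points. Let $\xi$ be their distance and $\psi>0$ the difference of their values of $y$, so that $T\,d\psi=\mathcal E\,d\xi$. Since $\mathrm e^y-y$ is the same at both points, the lower density is $\psi/(\mathrm e^\psi-1)$. Hence

$$
\mathcal E^2/2=E_m^2/2+TF(\psi),\qquad F=z\coth z-1+\ln\frac{\sinh z}{z},\qquad z=\frac\psi2 .
$$

It follows that $T\psi''=F'(\psi)$ for $0\le\xi\le1$, with $\psi(0)=0$ and $T\psi(1)=U$. The end slopes are $T\psi'(0)=E_m$ and $T\psi'(1)=a$. Moreover,

$$
4F''(\psi)=2\,\frac{z\cosh z-\sinh z}{\sinh^3z}+\Big(\frac1{z^2}-\frac1{\sinh^2z}\Big).
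$$

Both terms are positive. They are also decreasing, by the classical inequalities $3\sinh2z\le2z(2+\cosh2z)$ and $z^3\cosh z\le\sinh^3z$, which hold term by term in the Taylor series.

The function $\chi=\partial_U^2\psi$ vanishes at both ends and obeys $T\chi''-F''\chi=F'''(\partial_U\psi)^2\le0$. Therefore $\chi\ge0$, and $\chi'(0)\ge0\ge\chi'(1)$. Thus $a$ is a concave function of $U$, which is the first claim, and $E_m$ is a convex one. Finally,

$$
\frac{a^2}{U}=U\Big(\frac{E_m}{U}\Big)^2+2\,\frac{F(U/T)}{U/T}
$$

is nondecreasing, because $E_m$ and $F$ are convex and vanish at zero. This proves (9).

We now let $a$ depend on time, and let $r$ denote either $a-Q$ or $U(a)-V$. For $\bar D=D_{a(t)}$ and $\bar Q=a-r$, the left side of Eq. (6) minus its right side equals $\dot a\,h+r\,n_a$. Since $0\le h\le n_a$, we obtain the rule

$$
r\ge0\ \text{ and }\ \dot a\ge-r\quad\Longrightarrow\quad D\le D_{a(t)}\ \text{ is preserved in time.} \tag{10}
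$$

We then call $a(t)$ an upper barrier. Reversing all three inequalities gives a lower barrier. A periodic barrier needs no initial condition.

Since $D$ and $D_a$ both vanish at the contacts, $D\le D_a$ orders their slopes there. It therefore implies $W\le U(a)$, as well as $P\le a-U(a)$.

### C. Derivation of the bound

We choose the origin of time so that $V=-vt$ for $|t|\le\tau$. Equation (4) and the half-period symmetry give

$$
\Delta J(-vt)=2v+W(t)+W(-t). \tag{11}
$$

*Step 1: sign of $W(0)$.* We label the ions by the usual mass coordinate $m=x-D\in[0,1]$. Their positions $X(m,t)$ satisfy $\partial_mX=1/n$ and

$$
\partial_tX=V+\int_0^1X\,dm-\tfrac12+m-X-T\partial_m(1/\partial_mX).
$$

Let $X^*$ and $n^*$ describe the reflected solution, which is driven by $-V$. The periodic function $Z=X^*-X+2\int_0^tV\,dt'$ obeys

$$
\partial_tZ=\int_0^1Z\,dm-Z+T\partial_m(nn^*\partial_mZ).
$$

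At $m=0$ and $m=1$ we have $Z=2\int_0^tV\,dt'\le0$. A positive maximum would thus be interior, and the equation would give $\partial_tZ<0$ there. Hence $Z\le0$.

At $t=0$ this reads $X^*\le X$, with equality at $m=0$. Therefore $n_1=n_0^*\ge n_0$, so that $W(0)\ge0$ and $\Delta J(0)\ge2v$.

*Step 2: an upper barrier on the falling ramp.* Let $Q$ reach its maximum $Q_m>0$ at time $t_m$. The constant $Q_m$ is an upper barrier, so that

$$
V(t_m)=Q_m-P(t_m)\ge U(Q_m)\ge W(t_m).
$$

The right derivative $\dot V+V-W$ of $Q$ cannot be positive at $t_m$. This forces $-\tau\le t_m<0$ and $V(t_m)\le U(Q_m)+v$. The time $t_1<0$ at which $V=U(Q_m)$ therefore satisfies $t_m\le t_1\le t_m+1$.

We define $a(t)=Q_m$ for $t\le t_1$, and afterwards

$$
\dot a=-s,\qquad\text{where } s(t)=U(a(t))-V(t).
$$

Then $s\le0$ before $t_1$. After $t_1$ we have $\dot s=v-U'(a)s$, so that $s>0$. By (10), $a(t)$ is an upper barrier on $[-\tau,\tau]$.

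On $[t_1,0]$ we have $a>0$, so $\ddot s=U''s^2-U'\dot s\ge-U'\dot s$. Since $\dot s=v$ at $t_1$,

$$
\dot s>0\quad\text{and}\quad U'(a)\,s\le v\qquad\text{on }[t_1,0]. \tag{12}
$$

We set $a_0=a(0)$ and $u=U(a_0)=s(0)$.

*Step 3: the largest opening.* We claim that for $0\le t\le\tau$,

$$
W(t)+W(-t)\le U(a(t))+U(a(-t))=s(t)+s(-t)\le5u. \tag{13}
$$

Only the last inequality needs proof. In this step we measure $a$ in units of $a_0$, voltages in $u$ and times in $a_0/u$. The slope of the ramp becomes $\nu=va_0/u^2$. By (9), $U(a)\le a^2$ and $U'(a)\ge1$ for $a\ge1$.

Suppose first that $\nu\ge3$. For $0\le t\le|t_1|$, the function $b(t)=a(-t)\ge1$ obeys $\dot b\le b^2-3t$, with $b(0)=1$. The polynomial $\bar b=1+t-t^2/2$ satisfies

$$
\dot{\bar b}-(\bar b^2-3t)=t^3-t^4/4\ge0\qquad\text{for }t\le4 .
$$

Thus $1\le b\le\bar b$, which forces $|t_1|\le2$ and $b\le3/2$. The sum in (13) is then at most $1+9/4$.

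Suppose now that $\nu<3$. By (12), $s(-t)\le1$. For $t>0$ we have $s\dot s\le\nu s=-\nu\dot a$, so $s^2\le1+2\nu(1-a)\le13$ as long as $a\ge-1$. Once $a<-1$, we have $\dot s\le3-s$, and $s\le\sqrt{13}$ persists. The sum is then at most $1+\sqrt{13}<5$.

*Step 4: the charge left at zero voltage.* It remains to show that

$$
u\le W(0)+\tfrac72v. \tag{14}
$$

By Step 1 we may assume that $u>7v/2$.

On $[t_m,0]$, consider $c=Q+v+s_+$. Since $s_+$ is nondecreasing and $W\le U(a)$,

$$
\dot c\ge\dot Q\ge-v-s\ge-(c-Q).
$$

Also $c(t_m)>Q_m$. Hence $c$ is an upper barrier, and $W\le U(c)$. Because $\dot Q\ge-v$ on $[t_m,t_1]$, an interval of length at most 1, we have $c(t_1)\ge Q_m$.

On $[t_1,0]$ we can write $c=P+U(a)+v$. Let $G=U(a)-U(c)$, so that $G(t_1)\le0$. Equation (12) gives $\dot c=V-W-U'(a)s\ge G-s-v$. Whenever $v<G<u$ we have $0<c<a$, and convexity yields

$$
\dot G\le-\big[U'(a)-U'(c)\big]s-U'(c)(G-v)<0 .
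$$

So $G$ never exceeds $v$. At $t=0$ this means

$$
U\big(P(0)+u+v\big)\ge u-v. \tag{15}
$$

*Step 5: a lower barrier.* The constant $U^{-1}(-V_0)$ is a lower barrier, so $W\ge-V_0$ at all times. Since $\dot P=V-W$, it follows that $P-V_0$ is a periodic lower barrier.

On $[0,2\tau]$ we have $V\le0$, so the constant $a_0$ is an upper barrier and $W\le u$. By symmetry, $W\ge-u$ on $[-2\tau,0]$. Therefore $P-u-V_0\mathrm e^{-(t+\tau)}$, which starts below $P-V_0$, is a lower barrier on $[-\tau,0]$. Using $V_0\mathrm e^{-\tau}=v\tau\mathrm e^{-\tau}\le v/\mathrm e$, we get

$$
W(0)\ge U\big(P(0)-u-v/\mathrm e\big).
$$

The argument of $U$ is lower than in (15) by $2u+(1+1/\mathrm e)v$. The value $u-v$ is taken by $U$ at a point of $(0,a_0)$, and $U'\le U'(a_0)\le v/u$ on that interval. Lowering the argument from this point therefore lowers $U$ by at most

$$
2v+(1+1/\mathrm e)v^2/u<\tfrac52v .
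$$

The argument remains positive, because $u-v>5v/2$. This proves (14).

Equations (11), (13) and (14) give $\Delta J\le5W(0)+20v=\frac52\Delta J(0)+15v$. Together with $\Delta J(0)\ge2v$, this is Result 1.

## V. Storing electrodes

### A. Reduced equation

We now take $\ell>0$ and define

$$
U_\ell(Q)=\tfrac12\,\mathrm{sgn}(Q)\,(|Q|-\ell)_+^2 .
$$

This back voltage vanishes until one of the stores is empty. Beyond that point it is the voltage of a depletion layer. The errors are expressed through $\zeta=v^{2/3}$, $\Lambda=\ln(5\ell/\sqrt T)$ and

$$
\alpha=v+3T+2V_0^2,\qquad\beta=\alpha+T\Lambda+3\ell V_0,\qquad\eta=\alpha+\beta+2\zeta . \tag{16}
$$

**Result 2.** *Assume that $T\le V_0$, $d\le\ell$ and $\eta<V_0/4$. For any continuous, piecewise smooth drive starting from rest, with $|V|\le V_0$ and $|\dot V|\le v$, the total current obeys*

$$
J=\dot Q=V-U_\ell(Q)+R, \tag{17}
$$

*where $-\beta\le R\le\alpha$ for $Q\ge0$, and $-\alpha\le R\le\beta$ for $Q\le0$. Moreover,*

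$$
-\eta\le J\le V+\eta\qquad\text{whenever }V\ge0, \tag{18}
$$

*and symmetrically for $V\le0$. In particular, $|J|\le\eta$ whenever $V=0$.*

To derive this, we set $K=3V_0/2$ and suppose that $|J|\le K$ up to the time considered. This supposition is removed at the end.

*Step 1: bounds on the flux and the density.* Differentiating Eq. (3) in time gives

$$
\partial_tj=n(J-j)-E\,\partial_xj+T\partial_x^2j .
$$

The flux vanishes initially and has the same boundary conditions as $D$. The maximum principle gives $|j|\le K$.

By Eq. (7), $n_0=1-D(0)/\ell$ and $n_1=1+D(1)/\ell$ are at most 3. Equation (5) then gives $n\le3$ everywhere.

*Step 2: the state of one contact.* At $x=0$ we have $Q-\ell=E_0-\ell n_0$. We estimate

$$
R_0=\Pi_0-\tfrac12(Q-\ell)_+^2 .
$$

Since $(Q-\ell)_+\le|E_0|$, we always have $R_0\ge-3T$. For the upper bound we distinguish two cases.

If $E_0\le K$, then $R_0\le\Pi_0\le K^2/2$. This is immediate when $|E_0|\le K$. When $E_0<-K$, the field must reach $-K$ at a first point $x_1$, because its mean is $V$. On $[0,x_1]$ we have $\partial_x\Pi=j-E\ge0$, so that $\Pi_0\le\Pi(x_1)\le K^2/2$.

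If $E_0>K$, then necessarily $Q>0$. Otherwise we would have $n_0>1$. The relations $T\partial_xn=nE-j$ and $\partial_xE=n-1$ would then make $n$ and $E$ increase across the whole sample, giving $V>K$.

In this second case we use $E\ge E_0-x$. It implies $E_0\le V_0+1/2<1$, since $\eta<V_0/4$ requires $V_0<1/16$. It also implies $\varphi(x)=\int_0^xE\,dx'\ge E_0x/2$ for $x\le E_0$. Integrating $T\partial_x(n\mathrm e^{-\varphi/T})=-j\mathrm e^{-\varphi/T}$ from 0 to $E_0$ gives

$$
n_0\le3\,\mathrm e^{-E_0^2/2T}+2K/E_0 . \tag{19}
$$

The definition of $R_0$ gives $R_0\le\min(E_0^2/2,\ \ell n_0E_0)$. If $E_0^2/2>T\Lambda$, then Eq. (19) and $\Lambda>1$ give

$$
\ell n_0E_0\le3\ell\sqrt{2T\Lambda}\,\mathrm e^{-\Lambda}+2\ell K\le T\Lambda+2\ell K .
$$

Hence $R_0\le T\Lambda+3\ell V_0$ throughout the second case.

By reflection, the same bounds hold for $R_1=\Pi_1-\frac12(-Q-\ell)_+^2$, and its second case requires $Q<0$. Equation (4) gives $R=\dot V+R_1-R_0$, and the bounds on $R$ follow.

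*Step 3: pinching.* Suppose that $U_\ell(Q)-V_+\ge\alpha+\zeta$ at some time. Then $Q>\ell$ and $J\le-\zeta$, so

$$
\frac{d}{dt}U_\ell(Q)=\sqrt{2U_\ell}\;J\le-\sqrt2\,\zeta^{3/2}<-v .
$$

Thus $U_\ell-V_+$ is decreasing at such a time. As it starts from zero, it never reaches $\alpha+\zeta$. Together with the reflected statement, this gives $-\alpha-\zeta\le U_\ell\le V+\alpha+\zeta$ for $V\ge0$. Equation (18) now follows from Eq. (17).

In particular, $|J|\le V_0+\eta<5V_0/4$. The current is continuous except for jumps of at most $2v<V_0/4$, so it can never reach $K$. This removes the supposition and completes the derivation.

The bounds pass to the periodic regime, because $W$ is a continuous function of $Q$, $D(0)$ and $D(1)$.

### B. Memristive behavior

We return to the triangular drive. We now count time from the start of a positive half period, and let $\Phi(t)=\int_0^tV\,dt'$ be the voltage flux.

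**Result 3.** *Under the assumptions of Result 2, in the periodic regime and for $0\le t\le2\tau$,*

$$
|J-V|\le\eta\quad\text{if}\quad\Phi(t)\le2\ell-\eta t-\eta^2/v, \tag{20}
$$

$$
|J|\le\eta\quad\text{if}\quad\Phi(t)\ge2\ell+\eta t+d\,[1+\ln(2V_0/\zeta)]\ \text{ and }\ V(t)\ge\eta. \tag{21}
$$

For (20), Eqs. (17) and (18) show that it suffices to prove $Q(t)\le\ell$. There is nothing to prove unless $Q$ exceeds $\ell$ somewhere in the half period. In that case, since $\dot Q\ge V-\eta$ whenever $Q\le\ell$,

$$
Q(2\tau)\ge\ell-\int_0^{2\tau}(\eta-V)_+\,dt=\ell-\eta^2/v .
$$

By symmetry, $Q(0)\le-\ell+\eta^2/v$. Integrating $\dot Q\le V+\eta$ then gives $Q(t)\le\ell$.

For (21), consider the interval on which $V\ge\beta+2\zeta$. It begins at $t_a=(\beta+2\zeta)/v$. On this interval we set

$$
S=\sqrt{2(V-\beta-\zeta)},\qquad Y=\ell+S-Q .
$$

Then $S\le d$ and $|\dot S|=v/S\le\zeta$, and Eq. (7) gives $Y\le2\ell+2d$. For $Y>0$, Eq. (17) yields

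$$
\dot Y\le-\tfrac12S^2+\tfrac12(S-Y)_+^2\le-\tfrac12S^2\min(1,Y/d).
$$

Since $\Phi(t_a)\le(\beta+\zeta)t_a$, we have $\int_{t_a}^tS^2/2\,dt'\ge\Phi(t)-\eta t$. Once this integral has reached $2\ell+d$, we have $Y\le d$. After a further amount $d\ln(2V_0/\zeta)$, we have $Y\le\zeta/d$.

At that point $Q\ge0$ and $U_\ell(Q)\ge S^2/2-SY_+\ge S^2/2-\zeta$. Equation (17) gives $J\le\alpha+\beta+2\zeta=\eta$, and Eq. (18) supplies the lower bound. This proves Result 3.

These bounds determine the limiting loop. Let $f=1/(4\tau)$ be the frequency, and $f_*=V_0/(16\ell)$. At fixed $f/f_*$, the ratios $\eta\tau/\ell$, $\eta^2/(v\ell)$ and $d/\ell$ are proportional to $\eta/V_0$, $(\eta/V_0)^2$ and $(\zeta/V_0)^{3/2}$ respectively. All the corrections to the threshold $2\ell$ therefore become negligible as $\eta/V_0\to0$, and the loop tends to

$$
J=\begin{cases}V,&\Phi<2\ell,\\ 0,&\Phi>2\ell,\end{cases} \tag{22}
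$$

with its mirror image in the negative half period. In the language of hysteresis operators, $Q$ is the stop operator of $\Phi$ [17].

The sample is ohmic until the content of one store has moved to the other. It then blocks until the voltage reverses. The two branches touch at the origin without crossing, so the loop is pinched and non-transverse.

The area of one lobe is $\mathcal A=v\big(\int_0^\tau J\,dt-\int_\tau^{2\tau}J\,dt\big)$. Since $|J|\le V_0+\eta$, we may pass to the limit:

$$
\frac{2\mathcal A}{V_0^2}\longrightarrow\begin{cases}f/f_*,&f\le f_*,\\ 2-f/f_*,&f_*\le f\le2f_*,\\ 0,&f\ge2f_*.\end{cases} \tag{23}
$$

The area is thus non-monotonic in frequency, with its maximum at $f_*$.

### C. Volatile character

When the voltage is switched off, the convergence shown in Sec. III C implies that the system returns to rest. The memory is therefore volatile.

To find the final relaxation rate of the charge, we linearize Eq. (3) and take a time dependence $\mathrm e^{pt}$. With $\kappa^2=(1+p)/T$,

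$$
D=\frac{Q}{1+p}\left[1-\frac{\cosh\kappa(x-\frac12)}{\cosh(\kappa/2)+\ell\kappa\sinh(\kappa/2)}\right],
\qquad
V=\frac{Q}{1+p}\left[p+\frac{2}{\kappa\coth(\kappa/2)+\ell\kappa^2}\right].
$$

For $\sqrt T\ll\ell\le1$, the slow root of $V=0$ is $p\simeq-2T/\ell$. In physical units, the peak frequency and the retention time $t_r=1/|p|$ are

$$
f_*=\frac{\sigma\mathcal V_0}{16LQ_s},\qquad t_r\simeq\frac{qLQ_s}{2\sigma k_B\theta},\qquad f_*t_r\simeq\frac{q\mathcal V_0}{32k_B\theta}. \tag{24}
$$

Neither depends on $\epsilon$, or on $\bar n$ and $\mu$ separately. Their product involves no material parameter other than the ionic charge.

## VI. Discussion of the model

Blocking electrodes fail on magnitude as well as on shape. For $\ell=0$, Eq. (7) reads $|P|\le(2\epsilon q\bar n\mathcal V_0)^{1/2}$. At 10 V, even $\epsilon_r=100$, $q=2e$ and $\bar n=10^{23}$ cm⁻³ give only $2.4\times10^{-3}$ C cm⁻². This is forty times less than the reported polarization.

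A virtual cathode does not lift this limit if the anode is flat and blocking. For a field of one sign and a space charge bounded by the same $q\bar n$, Gauss's law gives the same bound on the anode charge.

For storing electrodes, we use the values of Sec. II A and identify $Q_s$ with the reported 0.1 C cm⁻². Equation (24) then gives $f_*\simeq6$ mHz without any fit to the loops, close to the observed maximum near 10 mHz. Since $Q_s$ is known only in order of magnitude, the agreement should be read in that sense. For $q=e$ at 300 K, the predicted retention time is about 30 minutes.

To evaluate the error bounds, we take the illustrative values $q=e$, $\bar n=10^{21}$ cm⁻³ and $\epsilon_r=100$. They give

$$
V_0=5.5\times10^{-11},\qquad T=1.4\times10^{-13},\qquad\ell=6.2\times10^{-3}.
$$

The assumptions of Result 2 hold over the whole range from 1 to 500 mHz, and $\eta<0.08V_0$ up to 10 mHz. At 5 mHz, Results 2 and 3 guarantee $\Delta J(0.8V_0)\ge0.64V_0$ and $|\Delta J(0)|\le0.16V_0$. Equation (8) forbids such a loop for blocking electrodes when the capacitive current is negligible.

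At 10 mHz the reduced angular frequency is $6\times10^{-9}$, and the capacitive current is $4\times10^{-9}$ times the peak ohmic current. Both discrepancies of Ref. [4] are thus removed. In that work the current could drop to zero only by emptying the whole crystal of its mobile ions, which required $V_0\gg1$. Here it suffices to empty a store whose charge is screened by electrons.

The model also bears on the pressure-wave data [5]. On the blocked branch, Step 2 of Sec. V A gives $E_0^2/2=V+O(\eta)$ and $E_1^2/2\le\alpha$. If the carriers are protons [7], there is then a negative depletion layer at the anode and a much weaker field at the cathode. This is the observed asymmetry, obtained with two identical contacts.

Reference [5] argued against a chemical capacitance because the measured field integrates to the applied voltage. That equality holds exactly in our model, so it does not exclude storage of this kind.

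Several limitations remain. The depletion layer is about 10 nm thick for the values above, far thinner than the field region seen in Ref. [5]. Equation (23) closes the loop abruptly at $2f_*$, whereas the measured lobes shrink more gradually. The gradual fall of the current under repeated pulses [4] is likewise replaced by a threshold. Finite exchange kinetics or diffusion inside the stores may account for these differences, but we have not shown this.

Finally, the results establish that storage is sufficient. They do not identify its chemistry. At $10^{22}$ sites per cm³, the charge $Q_s$ fills a layer about 0.6 µm thick, which suggests insertion rather than surface adsorption. Proton insertion compensated by a change of titanium valence [6] is a natural candidate.

## VII. Conclusion

We have proved that the Nernst-Planck-Poisson model with one mobile species and blocking electrodes cannot produce a pinched loop of the kind seen in Rb₂Ti₂O₅, whatever the amplitude, frequency and temperature. A reversible store of ions at the electrodes is enough to produce one. With it, the total current is pinched, non-transverse and volatile at physical parameter values, within explicit error bounds. The lobe area peaks at a frequency fixed by measured quantities. The predicted scaling of this frequency with $\mathcal V_0/L$, and its relation to the retention time, can be tested directly.
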